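\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\NL}{\mathrm{NL}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Kudla--Millson forms and Riemann sums]{Kudla--Millson forms, rescaled periods and Riemann sums}
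\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Garc\'ia's theorems on the integral, over an algebraic curve, of the Kudla--Millson theta series of a polarized variation of Hodge structure of weight two with $h^{2,0}=1$. After a linear rescaling, the lattice sums at a cusp become Riemann sums. One estimate for such sums gives both the convergence of the integral and its non-holomorphic part, for both types of degeneration. The proof also shows that the Noether--Lefschetz numbers in the formula must count the classes that become Hodge at a cusp.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the main results of Garc\'ia \cite{Garcia}, which describe the Kudla--Millson theta series along a degenerating variation of Hodge structure over a curve. From asymptotic Hodge theory we use only the monodromy theorem and the qualitative part of the nilpotent orbit theorem.

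\subsection{Main results}
Let $S$ be the complement of a finite set of points, called cusps, in a connected compact Riemann surface $\overline S$. Let $\VV=(\mathcal V_\Z,Q,\mathcal F^\bullet)$ be an integral polarized variation of Hodge structure ($\Z$--PVHS) on $S$ of weight two with Hodge numbers $(1,n,1)$. Its multivalued flat integral sections form a lattice $L$ of signature $(n,2)$, with dual lattice $L^\vee\subset V:=L\otimes\Q$. We put $\cL=\mathcal F^2$, and we write $\tau=x+iy\in\mathbb H$ and $q=e^{2\pi i\tau}$.

If the monodromy acts trivially on $L^\vee/L$, the construction of Kudla and Millson gives a form $\Theta_\VV(\tau)_\mu\in\Omega^{1,1}(S)$ for each $\mu\in L^\vee/L$ (see \S\ref{ss:KM}). For even $L$, we denote by $\rho_L$ the Weil representation on $\CC[L^\vee/L]=\bigoplus_\mu\CC e^\mu$.

\begin{theorem}\label{thm:1}
Suppose that $\pi_1(S)$ acts trivially on $L^\vee/L$. Then each integral
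\[
Z_\VV(\tau)_\mu=\int_S\Theta_\VV(\tau)_\mu
\]
converges absolutely. When $L$ is even, so that $\rho_L$ is defined, the function $Z_\VV(\tau)=\sum_\mu Z_\VV(\tau)_\mu e^\mu$ is a smooth modular form of weight $1+n/2$ with values in $\rho_L$.
\end{theorem}

The Fourier expansion of $Z_\VV$ will be computed under the assumptions made in \cite{Garcia}.

\begin{hypothesis}\label{hyp}
The lattice $L$ is even, the $\pi_1(S)$--module $V$ is simple, and $\pi_1(S)$ acts trivially on $L^\vee/L$. At every cusp the local monodromy is unipotent and different from $1$.
\end{hypothesis}

Let $\overline\cL$ be the canonical extension of $\cL$ to $\overline S$. A single--valued flat section $v$ on a small punctured disk around $P\in\overline S$ defines a holomorphic section $s_v=Q(v,\cdot)$ of $\overline\cL^\vee$ on the whole disk. It vanishes at $P$ exactly when $v$ lies in $\mathcal F^1_P$, where at a cusp we use the limit Hodge filtration. For $m>0$ set
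\begin{equation}\label{eq:NL}
\deg\NL_\VV(m)_\mu=\sum_{P\in\overline S}\ \sum_v\ord_P(s_v),
\end{equation}
where $v$ runs over those sections near $P$ that lie in $\mu+\mathcal V_\Z$ and have $Q(v,v)=2m$. The proof will show that this sum is finite. Define
\[
Z^+_\VV(\tau)=-\deg(\overline\cL)\,e^0+\sum_\mu\sum_{m>0}\deg\NL_\VV(m)_\mu\,q^me^\mu .
\]

Now fix a cusp $P$. Let $N$ be its monodromy logarithm and $W_\bullet$ its weight filtration, centered at $2$. Put $d=1$ if $N^2=0$ (type II) and $d=2$ otherwise (type III). The lattice $\Gr^W_{2+d}L$ carries the form $Q_{2+d}=Q(\cdot,N^d\cdot)$. Let $r_d$ be the order of the cokernel of $N^d:\Gr^W_{2+d}L\to\Gr^W_{2-d}L$, and set
\begin{equation}\label{eq:ell}
\ell=r_d\,|\det Q_{2+d}|^{-1/2}.
\end{equation}
In the notation of \cite{Garcia}, this is $r_1/\deg(Q_3)$ in type II and $r_2/\mathrm{Vol}(\Gr_4^WL)^{1/2}$ in type III. Define
\begin{align}
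Z^-_{\VV,P}(\tau)&=\frac{\ell}{4\pi y}\,\iota\bigl(\Theta_{\Gr_2^WL}(\tau)\bigr)&&\text{(type II)},\label{eq:II}\\
Z^-_{\VV,P}(\tau)&=\frac{\ell}{4\pi i}\int_{-\overline\tau}^{i\infty}\frac{\iota\bigl(\Theta_{\Gr_4^WL}(w)\otimes\Theta_{\Gr^W_{2,\mathrm{prim}}L}(\tau)\bigr)}{((w+\tau)/i)^{3/2}}\,dw&&\text{(type III)}.\label{eq:III}
\end{align}
The theta series and the maps $\iota$ in these formulas are recalled in \S\ref{ss:boundary}.

\begin{theorem}\label{thm:2}
Under Hypothesis \ref{hyp},
\[
Z_\VV(\tau)=Z^+_\VV(\tau)+\sum_{P\in\overline S\setminus S}Z^-_{\VV,P}(\tau).
\]
Hence the right hand side is a smooth modular form of weight $1+n/2$ with values in $\rho_L$.
\end{theorem}

\begin{remark}\label{rem:cusps}
These are Theorems 1.1 and 1.2 of \cite{Garcia}, with one necessary correction. In \cite{Garcia} the Noether--Lefschetz locus is defined as a subset of $S$, whereas \eqref{eq:NL} also has terms at the cusps. The two counts agree, and the statements are identical, unless at some cusp a non-zero rational class in $\ker N$ lies in $F^1_{\lim}$. When such a class exists, Theorem \ref{thm:2} shows that the formula with the count restricted to $S$ is false. We give an example, with an independent numerical check, in \S\ref{ss:example}. For these classes the norm of $s_v$ decays like a power of the local coordinate, so the logarithmic lower bound used in the proof of \cite[Lemma 5.3]{Garcia} does not apply to them.
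\end{remark}

\subsection{Relation with other works}
For compact $S$ both theorems are due to Kudla and Millson \cite{KM}, and for modular curves to Funke \cite{Funke}. The proof in \cite{Garcia} compares $\VV$ with its nilpotent orbit, compares that orbit with an $\R$--split one, and treats split orbits of types II and III by Poisson summation. This is done once for the theta series and again for the derivative of a Green function. It relies on the $\mathrm{SL}_2$--orbit theorem, on the Hodge norm estimates and on Koll\'ar's bounds \cite{Kollar} for derivatives of the Hodge metric. None of these steps or tools is needed below.

Closely related modularity theorems on toroidal compactifications were proved by Bruinier and Zemel \cite{BZ}, using regularized theta lifts, and by Engel, Greer and Tayou \cite{EGT}, using a splitting of second homology, toric intersection theory and indefinite theta series. See \cite{GT} for a survey. Both works use the closures of the special divisors, which is consistent with \eqref{eq:NL}.

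Several ideas in our argument are borrowed. From \cite{Funke,Garcia} we keep the observation that convergence comes from the vanishing of the integral of the Kudla--Millson form along $W_1$. From \cite{Garcia} we also keep the use of Stokes' theorem with Kudla's Green function \cite{Kudla}. The boundary behaviour of that function on particular Shimura varieties is studied in \cite{BK,DY,Howard}. Rescaling a period map by a grading of the weight filtration goes back to \cite{Schmid,CKS} and is central in the work of Sabbah and Schnell \cite{SS}. Lemma \ref{lem:rescale} is an elementary case of the convergence of the rescaled period map proved there.

\subsection{Strategy of proof}
Near a cusp, write the local coordinate as $e^{2\pi iz}$ and let $Y=\im z$. A diagonal isometry $g$ of $V_\R$, depending on $Y$, moves the normalized period vector and its derivative to within $O(Y^{-1/2})$ of a fixed pair of vectors (Section \ref{sec:PVHS}). The lattice $gL$ becomes fine along $W_1$, and its points outside $W_2$ move off to infinity. A theta series is therefore $Y$ times a Riemann sum for an integral along $W_1$ (Proposition \ref{prop:Riemann}).

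For the Kudla--Millson form this integral is zero, which gives Theorem \ref{thm:1}. For the Gaussian it produces $Z^-_{\VV,P}$ as the growth rate of the Green function. Since integrability is known by then, the growth rate alone determines the boundary term in Stokes' theorem. No derivative of the Green function has to be estimated.

\section{Weight two PVHS near a cusp}\label{sec:PVHS}

In this section we describe the local monodromy and rescale the period vector.

\subsection{Definitions}
For $\omega\in V_\CC$ put $\|\omega\|^2=-Q(\omega,\overline\omega)$. When $\|\omega\|^2>0$, define
\[
h(\omega,v)=\frac{2|Q(v,\omega)|^2}{\|\omega\|^2},\qquad v\in V_\R .
\]
We call $\omega$ a \emph{period vector} if moreover $Q(\omega,\omega)=0$. Local frames of $\cL$ are period vectors. For a period vector, $Q(v,v)+2h(\omega,v)$ is the square of the Hodge norm of $v$, so it is positive definite. In particular,
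\begin{equation}\label{eq:positive}
v\in V_\R\setminus\{0\},\quad Q(v,\omega)=0\quad\Longrightarrow\quad Q(v,v)>0 .
\end{equation}

\subsection{Local monodromy}\label{ss:monodromy}
Let $t=e^{2\pi iz}$ be a coordinate centered at a cusp $P$, and let $Y=\im z$. We quote two results from \cite[(4.5), (6.1), (4.9)]{Schmid}.
\begin{itemize}
\item \emph{Monodromy theorem.} The local monodromy $T$ is quasi--unipotent. If it is unipotent, then $N=\log T$ satisfies $N^3=0$.
\item \emph{Nilpotent orbit theorem.} If $T$ is unipotent, then $\overline\cL$ has a frame near $P$ of the form
\[
\omega(z)=e^{zN}a(t),
\]
where $a$ is a $V_\CC$--valued function holomorphic at $t=0$. With $a_0=a(0)$, the vector $e^{zN}a_0$ is a period vector for large $Y$.
\end{itemize}
In particular $\VV$ extends across $P$ if $T=1$. From now on, local statements at $P$ assume that $T$ is unipotent and $N\ne0$.

Thus $N^d\neq0=N^{d+1}$, and $N^d=(T-1)^d$ is integral. Put
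\[
I=N^dV,\qquad I_\Z=I\cap L,\qquad k=\dim I .
\]
Since $N$ is skew for $Q$, we have $I\subset\ker N\subset\ker N^d=I^\perp$, and $Q_{2+d}$ is non--degenerate on $V/I^\perp$. Define
\[
\beta(\xi)=Q(\xi,a_0)\quad(\xi\in I_\R),\qquad \kappa=-\frac{(2i)^d}{d!}\,Q(N^da_0,\overline{a_0}).
\]

\begin{lemma}\label{lem:linear}
\textup{(i)} We have $dk=2$ and $NI^\perp\subset I$, and $Q$ is positive definite on $\ker N/I$. The weight filtration has $W_1=I$ and $W_2=I^\perp$.

\textup{(ii)} After multiplying $a$ by a constant, $\kappa=2$ and $\beta$ is an isomorphism from $I_\R$ onto $\CC$ in type II and onto $\R$ in type III. The lattice $\beta(I_\Z)$ has covolume $1/(k\ell)$.
\end{lemma}

\begin{proof}
We have $\beta(\xi)=Q(\xi,e^{zN}a_0)$ and $I$ is isotropic, so $\beta$ is injective by \eqref{eq:positive}. The polynomial $\|e^{zN}a_0\|^2=-Q(e^{2iYN}a_0,\overline{a_0})$ in $Y$ has degree at most $d$ and is positive for large $Y$. Its coefficient of $Y^d$ is $\kappa$, so $\kappa\ge0$.

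(i) In type II the form $Q_3$ is alternating, so $k$ is even. As $V$ has signature $(n,2)$, it follows that $k=2$ and that $\ker N/I=I^\perp/I$ is positive definite.

In type III we have $Q_4(a_0,\overline{a_0})=\kappa/2\geq0$, and $a_0\notin I^\perp_\CC$ because $\beta\neq0$. So the non--degenerate form $Q_4$ is not negative definite, and $Q_4(v,v)>0$ for some $v\in V$. The span of $v,Nv,N^2v$ has signature $(1,2)$. On its positive definite orthogonal complement, $N$ is skew and nilpotent, hence zero. This gives (i).

(ii) Choose a basis $(e_j)$ of $I_\Z$ and write $N^dv=\sum c_{ij}Q(v,e_i)e_j$. Let $D$ be the index in $\Z^k$ of the image of $L$ under $v\mapsto(Q(v,e_i))_i$. Then $r_d=D|\det(c_{ij})|$ and $|\det Q_{2+d}|=D^2|\det(c_{ij})|$, so $\ell^2=|\det(c_{ij})|$. Using $\kappa\ge0$ we obtain, in types II and III respectively,
\begin{align}
Nv&=\pm\ell\bigl(Q(v,e_1)e_2-Q(v,e_2)e_1\bigr),&\kappa&=4\ell\,\bigl|\im\bigl(\beta(e_1)\overline{\beta(e_2)}\bigr)\bigr|,\notag\\
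N^2v&=\ell^2Q(v,e_1)e_1,&\kappa&=2\ell^2|\beta(e_1)|^2 .\label{eq:N2}
\end{align}
Since $\beta$ is injective, $\kappa>0$. Scale $a$ so that $\kappa=2$ and, in type III, $\beta(e_1)>0$. The covolume is then $1/(2\ell)$ in type II and $\beta(e_1)=1/\ell$ in type III.
\end{proof}

We keep this normalization of $a$.

\subsection{The rescaled period}\label{ss:rescale}
Choose a rational isotropic subspace $J$ dual to $I$, and let $K=(I\oplus J)^\perp$. Then
\[
V=I\oplus K\oplus J,\qquad I^\perp=I\oplus K .
\]
Write $v=v_I+v_K+v_J$, and fix a Euclidean norm $|\cdot|$ for which the three summands are orthogonal. Let $\eps=Y^{-d/2}$, so that $\eps^k=1/Y$, and define an isometry $g=g_Y$ of $(V_\R,Q)$ by
\[
gv=\eps v_I+v_K+\eps^{-1}v_J .
\]
In type II, $N$ kills $I\oplus K$ and maps $J$ to $I$. In type III, $NK\subset I$ by Lemma \ref{lem:linear}, and $NJ\subset K$ because $J$ is a line and $N$ is skew. In both cases
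\begin{equation}\label{eq:conj}
gNg^{-1}=N/Y .
\end{equation}
Let $b\in J_\CC$ be the $J$--component of $a_0$, and define points of $V_\CC^2$ by
\[
p(z)=\bigl(\eps g\,\omega(z),\ \eps Yg\,\omega'(z)\bigr),\qquad p_\infty=\bigl(e^{iN}b,\ Ne^{iN}b\bigr).
\]
All estimates below are for $Y\to\infty$, uniformly in $|\re z|\le1$.

\begin{lemma}\label{lem:rescale}
We have $p(z)=p_\infty+O(\eps)$. For $\zeta\in\mathbb H$, the vector $e^{\zeta N}b$ is a period vector with $\|e^{\zeta N}b\|^2=2(\im\zeta)^d$. In particular $\eps^2\|\omega(z)\|^2\to2$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj},
\[
p(z)=e^{(z/Y)N}\bigl(\eps g\,a(t),\ N\eps g\,a(t)+2\pi i\,tY\eps g\,a'(t)\bigr).
\]
Here $z/Y=i+O(\eps)$, the operator $\eps g$ is the projection onto $J$ up to $O(\eps)$, and $t$ is exponentially small. This proves the first claim. Next, $e^{\zeta N}b$ is isotropic because $b$ is. Finally $Q(N^jb,\overline b)=0$ for $j<d$, and $Q(N^db,\overline b)=Q(N^da_0,\overline{a_0})$. Hence $\|e^{\zeta N}b\|^2=\kappa(\im\zeta)^d$.
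\end{proof}

For a pair $p=(\omega,\omega')$ we write $h(p,v)=h(\omega,v)$. By continuity there are a closed ball $U\subset V_\CC^2$ centered at $p_\infty$ and a constant $c>0$ such that $\|\omega\|^2>0$ on $U$ and
\begin{equation}\label{eq:majorant}
Q(v,v)+2h(p,v)\ge c|v|^2\qquad(p\in U,\ v\in V_\R).
\end{equation}

\section{Kudla--Millson theta series and boundary terms}

In this section we recall the theta series that appear in the main theorems and compute two Gaussian integrals.

\subsection{Kudla--Millson theta series}\label{ss:KM}
Let $\omega$ be a local holomorphic frame of $\cL$. With $\ddc=\frac i{2\pi}\partial\overline\partial$, the Chern form of $\cL$ is $\Omega=-\ddc\log\|\omega\|^2$. For a flat real section $v$ put $h_v=h(\omega,v)$. The Kudla--Millson form and its theta series are
\begin{align*}
\varphi^\circ(v)&=e^{-2\pi h_v}\bigl(i\,h_v^{-1}\partial h_v\wedge\overline\partial h_v-\Omega\bigr),\\
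\Theta_\VV(\tau)_\mu&=\sum_{v\in\mu+L}\varphi^\circ(\sqrt y\,v)\,q^{Q(v,v)/2}=\sum_m\Theta^\circ_\VV(y)_{m,\mu}\,q^m .
\end{align*}
Here $\Theta^\circ_\VV(y)_{m,\mu}$ is the sum of $\varphi^\circ(\sqrt y\,v)$ over
\[
L_{m,\mu}=\{v\in\mu+L\mid Q(v,v)=2m\}.
\]

These forms depend only on $\omega$ and its derivative $\omega'$ in a local coordinate $z$. Indeed, put $\eta=\omega'-\bigl(Q(\omega',\overline\omega)/Q(\omega,\overline\omega)\bigr)\omega$. Differentiation gives
\begin{equation}\label{eq:eta}
\eta=\omega'-(\partial_z\log\|\omega\|^2)\,\omega,\qquad
\frac{Q(\eta,\overline\eta)}{\|\omega\|^2}=-\partial_z\partial_{\overline z}\log\|\omega\|^2,
\end{equation}
and $\partial_z\log h_v=Q(v,\eta)/Q(v,\omega)$. Therefore $\varphi^\circ(\sqrt y\,v)=\phi_y(p,v)\,i\,dz\wedge d\overline z$, where $p=(\omega,\omega')$ and
\begin{equation}\label{eq:phi}
\phi_y(p,v)=e^{-2\pi yh(p,v)}\,\frac{4\pi y|Q(v,\eta)|^2-Q(\eta,\overline\eta)}{2\pi\|\omega\|^2}.
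\end{equation}
Since the Hodge norm is positive definite, $\Theta_\VV(\tau)_\mu$ converges with all its derivatives, locally uniformly on $S\times\mathbb H$.

For even $L$, a smooth function $f=\sum f_\mu e^\mu$ on $\mathbb H$ is a modular form of weight $1+n/2$ with values in $\rho_L$ if
\begin{equation}\label{eq:modular}
\begin{split}
f_\mu(\tau+1)&=e^{\pi iQ(\mu,\mu)}f_\mu(\tau),\\
f_\mu(-1/\tau)&=\tau^{1+n/2}\,\frac{e^{\pi i(2-n)/4}}{|L^\vee/L|^{1/2}}\sum_\lambda e^{-2\pi iQ(\mu,\lambda)}f_\lambda(\tau).
\end{split}
\end{equation}
The only result we need from \cite{KM} is that the forms $\Theta_\VV(\tau)_\mu$ satisfy \eqref{eq:modular} at each point of $S$. This is an instance of the classical theta transformation law \cite[Theorem 4.1]{Borcherds}.

Formula \eqref{eq:phi} makes sense for every pair $p$ with $\|\omega\|^2>0$. Both $h$ and $\phi_y$ are unchanged if $p$ is multiplied by a non-zero scalar, or if a real isometry is applied to both $p$ and $v$. Replacing $\omega'$ by $Y\omega'$ multiplies $\phi_y$ by $Y^2$. So near a cusp
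\begin{equation}\label{eq:rescaled}
h_v(z)=h(p(z),gv),\qquad\varphi^\circ(\sqrt y\,v)=\phi_y(p(z),gv)\,\frac{i\,dz\wedge d\overline z}{Y^2}.
\end{equation}

\subsection{Two Gaussian integrals}
Extend $\beta$ to $I^\perp_\R$ by $\beta(v)=Q(v,b)$, and put $\alpha(v)=\beta(Nv)$. The function $\alpha$ is invariant under translation by $I_\R$. In type II it vanishes, and in type III both $\alpha$ and $\beta$ are real. Let $d\xi$ be the Haar measure on $I_\R$ for which $I_\Z$ has covolume one.

\begin{lemma}\label{lem:Gauss}
For $v\in I_\R^\perp$ and $y>0$ we have $h(p_\infty,v)=\alpha(v)^2+|\beta(v)|^2$ and
\begin{align}
\int_{I_\R}e^{-2\pi yh(p_\infty,v+\xi)}\,d\xi&=k\ell\,(2y)^{-k/2}e^{-2\pi y\alpha(v)^2},\label{eq:G1}\\
\int_{I_\R}\phi_y(p_\infty,v+\xi)\,d\xi&=0.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Since $N^2v=0$, we have $Q(v,e^{\zeta N}b)=\beta(v)-\zeta\alpha(v)$. At $\zeta=i$ this gives the formula for $h$. By Lemma \ref{lem:linear}, $\beta$ identifies $v+I_\R$ with $\R^k$ and $d\xi$ with $k\ell$ times Lebesgue measure. This gives \eqref{eq:G1}.

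Now apply \eqref{eq:eta} to $\zeta\mapsto e^{\zeta N}b$ at $\zeta=i$. By Lemma \ref{lem:rescale} we get $\eta=\omega'+\frac{id}2\omega$ and $Q(\eta,\overline\eta)/\|\omega\|^2=d/4$ at $p_\infty$. As $(d-2)\alpha=0$,
\[
Q(v,\eta)=-\alpha(v)+\tfrac{id}2\bigl(\beta(v)-i\alpha(v)\bigr)=\tfrac{id}2\beta(v).
\]
Hence
\[
\phi_y(p_\infty,v)=\frac d{8\pi}\bigl(2\pi yd\,|\beta(v)|^2-1\bigr)e^{-2\pi y(\alpha(v)^2+|\beta(v)|^2)} .
\]
The mean of $|\beta|^2$ for the Gaussian weight $e^{-2\pi y|\beta|^2}$ on $\R^k$ is $k/(4\pi y)$. So \eqref{eq:G2} follows from $dk=2$.
\end{proof}

\subsection{Theta series at a cusp}\label{ss:boundary}
In this subsection $L$ is even. A positive definite even lattice $\Lambda$ has the theta series $\Theta_\Lambda(\tau)=\sum_{\lambda\in\Lambda^\vee}q^{(\lambda,\lambda)/2}e^\lambda$, where $e^\lambda$ depends only on $\lambda$ modulo $\Lambda$.

Let $M=\Gr_2^WL=(L\cap I^\perp)/I_\Z$. Its dual is $M^\vee=(L^\vee\cap I^\perp)/(L^\vee\cap I)$. For $\lambda\in M^\vee$ one sets $\iota(e^\lambda)=\sum_ve^v$, where $v$ runs over the lifts of $\lambda$ to $(L^\vee\cap I^\perp)/I_\Z$.

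In type III, let $\Gr^W_{2,\mathrm{prim}}L$ be the kernel of $N:M\to I$. Since $N\equiv T-1$ modulo $I$, the map $(\nu,\lambda)\mapsto N\nu+\lambda$ is an isometric embedding of $(\Gr^W_4L,-Q_4)\oplus\Gr^W_{2,\mathrm{prim}}L$ into $M$, of finite index. So each element of $M^\vee$ is uniquely of the form $N\nu+\lambda$ with $\nu$ and $\lambda$ in the respective dual lattices. One sets $\iota(e^\nu\otimes e^\lambda)=\iota(e^{N\nu+\lambda})$ if $N\nu+\lambda\in M^\vee$, and $\iota(e^\nu\otimes e^\lambda)=0$ otherwise.

With these definitions, \eqref{eq:II} and \eqref{eq:III} are two cases of one formula.

\begin{lemma}\label{lem:coeff}
We have $Z^-_{\VV,P}(\tau)=\sum_{m,\mu}Z^-_{\VV,P}(y)_{m,\mu}\,q^me^\mu$, where
\[
Z^-_{\VV,P}(y)_{m,\mu}=\frac{k\ell}{4\pi}\sum_{v\in(L_{m,\mu}\cap I^\perp)/I_\Z}\ \int_y^\infty(2u)^{-k/2}e^{-2\pi u\alpha(v)^2}\,\frac{du}u .
\]
\end{lemma}

\begin{proof}
By the definition of $\iota$, both \eqref{eq:II} and \eqref{eq:III} are absolutely convergent sums over $v\in(L^\vee\cap I^\perp)/I_\Z$. In type II the integral above is $1/(2y)$, as required. In type III write $v\equiv N\nu+\lambda$ modulo $I$. By \eqref{eq:N2}, $\alpha(v)=\ell\,Q(\nu,e_1)$. Hence $Q_4(\nu,\nu)=\alpha(v)^2$ and $Q(v,v)=Q(\lambda,\lambda)-\alpha(v)^2$. The claim follows because the substitution $w=2iu-\tau$ gives
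\[
\frac1i\int_{-\overline\tau}^{i\infty}\frac{e^{\pi i\alpha^2w}\,dw}{((w+\tau)/i)^{3/2}}=q^{-\alpha^2/2}\int_y^\infty(2u)^{-1/2}e^{-2\pi u\alpha^2}\,\frac{du}u .\qedhere
\]
\end{proof}

\section{Integrability of the theta series}

\subsection{Riemann sums}
Both theorems rest on the following estimate. The notation is that of \S\ref{ss:rescale}.

\begin{proposition}\label{prop:Riemann}
Let $F$ be a $C^1$ function on $U\times V_\R$ such that $F$ and its first derivatives are bounded by $Ce^{-c|v|^2}$, for some $c,C>0$. Let $X\subset L^\vee$ be a set such that $X\cap I^\perp$ is stable under translation by $I_\Z$. Then
\[
\frac1Y\sum_{v\in X}F(p(z),gv)=\sum_{v\in(X\cap I^\perp)/I_\Z}\ \int_{I_\R}F(p_\infty,v+\xi)\,d\xi+O(\eps).
\]
The implied constant depends on $F$ only through $c$ and $C$.
\end{proposition}

\begin{proof}
The projections of $L^\vee$ to $I$, $K$ and $J$ are lattices, and
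\[
|gv|^2=\eps^2|v_I|^2+|v_K|^2+\eps^{-2}|v_J|^2 .
\]
Summing over the three components separately gives
\begin{equation}\label{eq:count}
\sum_{v\in L^\vee}e^{-c|gv|^2/2}=O(\eps^{-k})=O(Y).
\end{equation}
It also shows that the terms with $v_J\neq0$ contribute $O(Ye^{-c'/\eps^2})$ for some $c'>0$. We may therefore replace $X$ by $X\cap I^\perp$.

Let $B$ be a fundamental parallelepiped for $I_\Z$ in $I_\R$. By Lemma \ref{lem:rescale} and the mean value theorem,
\[
F(p(z),gv)=F(p_\infty,gv+\xi)+O\bigl(\eps\,e^{-c|gv|^2/2}\bigr)\qquad(\xi\in\eps B).
\]
Integrate this over $\eps B$, which has volume $1/Y$, and sum over $v$. By \eqref{eq:count} the errors add up to $O(\eps)$. As $v$ runs through a coset $v_0+I_\Z$ in $I^\perp$, the cells $gv+\eps B$ tile $gv_0+I_\R=v_0+I_\R$. This gives the main term.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
It suffices to prove integrability near each cusp. After a finite cover of the punctured disk we may assume that $T$ is unipotent. If $T=1$, then $\Theta_\VV(\tau)_\mu$ extends smoothly across the cusp. Otherwise apply Proposition \ref{prop:Riemann} to
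\[
X=\mu+L,\qquad F(p,v)=\phi_y(p,v)\,q^{Q(v,v)/2}.
\]
By \eqref{eq:majorant} and \eqref{eq:phi}, the required bounds hold uniformly for $\tau$ in a compact set. For $v\in I^\perp$ the function $Q(v+\xi,v+\xi)$ does not depend on $\xi\in I_\R$, so the main term vanishes by \eqref{eq:G2}. Now \eqref{eq:rescaled} gives
\[
\Theta_\VV(\tau)_\mu=O(Y\eps)\,\frac{i\,dz\wedge d\overline z}{Y^2}=O(Y^{-3/2})\,i\,dz\wedge d\overline z,
\]
which is integrable on a vertical half--strip.

Every derivative of $F$ in $x$ and $y$ satisfies bounds of the same kind, and its integrals along $I_\R$ also vanish. So we may differentiate under the integral sign, and $Z_\VV$ is smooth. Integrating \eqref{eq:modular} over $S$ proves modularity. \qed

\medskip

Since the bound is uniform in $x$, Fubini's theorem shows that the Fourier coefficients $\Theta^\circ_\VV(y)_{m,\mu}$ are integrable over $S$. It also shows that the Fourier series of the smooth function $Z_\VV(\tau)_\mu$ is
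\begin{equation}\label{eq:Fourier}
Z_\VV(\tau)_\mu=\sum_m\Bigl(\int_S\Theta^\circ_\VV(y)_{m,\mu}\Bigr)q^m .
\end{equation}

\section{Generating series of Noether--Lefschetz numbers}

In this section we assume Hypothesis \ref{hyp} and compute the coefficients in \eqref{eq:Fourier}.

\subsection{Green functions and Noether--Lefschetz loci}
For a function $G$ on a punctured disk around $P\in\overline S$, with coordinate $t$, put
\[
c_P(G)=\lim_{t\to0}\frac{G(t)}{-\log|t|^2}
\]
whenever the limit exists and is finite. We use the following form of Jensen's formula.

\begin{lemma}\label{lem:Jensen}
Let $G$ be smooth outside a finite set $\Sigma\subset\overline S$. If $\ddc G$ is integrable and $c_P(G)$ exists for all $P\in\Sigma$, then $\int_{\overline S\setminus\Sigma}\ddc G=\sum_{P\in\Sigma}c_P(G)$.
\end{lemma}

\begin{proof}
Let $A_P(s)$ be the mean of $G$ over the circle $-\log|t|^2=s$ around $P$. By Stokes' theorem, the integral of $\ddc G$ outside these circles is $\sum_PA_P'(s)$. Likewise $A_P'(s_2)-A_P'(s_1)$ is its integral over an annulus. So $A_P'(s)$ converges as $s\to\infty$, and its limit must equal $\lim A_P(s)/s=c_P(G)$.
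\end{proof}

As a first application, take $G=-\log\|\sigma\|^2$ for a non-zero meromorphic section $\sigma$ of $\overline\cL$. The form $\ddc G=\Omega=-\varphi^\circ(0)$ is integrable by \eqref{eq:rescaled} and Lemma \ref{lem:rescale}. At a cusp $\log\|\omega\|^2=O(\log Y)$, whereas $-\log|t|^2=4\pi Y$. So $c_P(G)=\ord_P\sigma$ for every $P\in\overline S$, and
\begin{equation}\label{eq:degree}
\int_S\Omega=\deg\overline\cL .
\end{equation}

Now fix $m$, $\mu$ and $y$. Kudla's Green function is
\[
\mathfrak g=\sum_{0\ne v\in L_{m,\mu}}E(h_v),\qquad E(h)=\int_y^\infty e^{-2\pi uh}\,\frac{du}u .
\]
The vectors $v\in V$ with $s_v\equiv0$ form a proper $\pi_1(S)$--submodule, so by simplicity no $h_v$ in this sum vanishes identically. Locally on $S$ we have $h_v\ge c|v|^2-m$ with $c>0$. So locally all but finitely many terms are smooth, and their sum converges with all derivatives. Since $E(h)=-\log h+O(1)$ as $h\to0$,
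\begin{equation}\label{eq:interior}
c_P(\mathfrak g)=\sum_{0\neq v\in L_{m,\mu}}\ord_P(s_v)\qquad(P\in S).
\end{equation}
Away from the zeros of $s_v$ we have $\overline\partial E(h_v)=-e^{-2\pi yh_v}\,\overline\partial\log h_v$ and $\ddc\log h_v=\Omega$. Hence $\ddc E(h_v)=\varphi^\circ(\sqrt y\,v)$, and wherever $\mathfrak g$ is finite,
\begin{equation}\label{eq:Green}
\ddc\mathfrak g=\Theta^\circ_\VV(y)_{m,\mu}+\delta_{m,0}\,\delta_{\mu,0}\,\Omega .
\end{equation}

\begin{proposition}\label{prop:cusp}
Let $P$ be a cusp. Then $\mathfrak g$ is finite on a punctured neighbourhood of $P$, and
\[
c_P(\mathfrak g)=Z^-_{\VV,P}(y)_{m,\mu}+\sum_{0\ne v\in L_{m,\mu}\cap\ker N}\ord_P(s_v).
\]
The sum has finitely many non-zero terms, and none if $m\le0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}, assuming Proposition \ref{prop:cusp}]
The singularities of $\mathfrak g$ are discrete in $S$ and do not accumulate at the cusps, so they are finite in number. In particular \eqref{eq:NL} is finite. The right hand side of \eqref{eq:Green} is integrable, so Lemma \ref{lem:Jensen} applies to $\mathfrak g$. Together with \eqref{eq:degree}, \eqref{eq:interior} and the proposition, it gives
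\[
\int_S\Theta^\circ_\VV(y)_{m,\mu}=-\delta_{m,0}\,\delta_{\mu,0}\deg\overline\cL+\deg\NL_\VV(m)_\mu+\sum_{P\in\overline S\setminus S}Z^-_{\VV,P}(y)_{m,\mu}.
\]
For $m\le0$ the middle term is absent, by \eqref{eq:positive}. The theorem follows from \eqref{eq:Fourier} and Lemma \ref{lem:coeff}.
\end{proof}

\subsection{The local computation}
\begin{proof}[Proof of Proposition \ref{prop:cusp}]
If $Nv=0$, then $s_v$ is given in the frame $\omega$ by the holomorphic function $Q(v,a(t))$. Let
\[
H=\{v\in L_{m,\mu}\cap\ker N\mid Q(v,a_0)=0\}.
\]
Elements of $H$ are orthogonal to $e^{zN}a_0$, so $H\subset\{0\}$ if $m\le0$, by \eqref{eq:positive}.

\smallskip
\emph{Step 1. The set $H$ is finite, and there is $c>0$ such that for all large $Y$ and all $v\in L_{m,\mu}\setminus H$,}
\begin{equation}\label{eq:lower}
h_v(z)\ge c\,\eps^2|v|^2\ \text{ if }Nv=0,\qquad h_v(z)\ge c\ \text{ if }Nv\ne0 .
\end{equation}

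Since $\ker N/I$ is positive definite, $L_{m,\mu}\cap\ker N$ is a finite union of cosets $v_0+I_\Z$. On such a coset $Q(v_0+\xi,a_0)=Q(v_0,a_0)+\beta(\xi)$, and $\beta$ is injective on $I_\R$. So $Q(v,a_0)$ vanishes at no more than one point of the coset, and $|Q(v,a_0)|\ge c_1|v|$ at the others, for some $c_1>0$. At those points $|Q(v,a(t))|\ge c_1|v|/2$ once $|t|$ is small. As $\eps^2\|\omega\|^2\to2$, this proves the first bound.

Now let $Nv\ne0$. We may assume that $h_v(z)\le1$. Then \eqref{eq:majorant} and \eqref{eq:rescaled} bound $|gv|$ independently of $v$ and $z$. For large $Y$ this forces $v_J=0$. Thus $v\in I^\perp$ and $gv\equiv v$ modulo $I_\R$, and Lemmas \ref{lem:rescale} and \ref{lem:Gauss} give
\[
h_v(z)=h(p_\infty,gv)+O(\eps)\ge\alpha(v)^2-O(\eps).
\]
Here $\alpha(v)=\beta(Nv)$ is bounded away from zero, because $Nv$ is a non-zero point of the lattice $NL^\vee\cap I$. This proves the second bound. The bounds \eqref{eq:lower} and the finiteness of $H$ show that $\mathfrak g$ is finite near $P$.

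\smallskip
\emph{Step 2. The terms in $H$.} For $0\ne v\in H$ we have $h_v=2|Q(v,a(t))|^2/\|\omega\|^2\to0$, so
\[
E(h_v)=-\log h_v+O(1)=4\pi Y\ord_P(s_v)+O(\log Y).
\]
These terms give the sum in the statement.

\smallskip
\emph{Step 3. The other terms.} Their sum, divided by $4\pi Y$, is
\[
\frac1{4\pi}\int_y^\infty\vartheta(u,z)\,\frac{du}u,\qquad\vartheta(u,z)=\frac1Y\sum_{v\in L_{m,\mu}\setminus H}e^{-2\pi uh_v(z)} .
\]
Fix $u$, and apply Proposition \ref{prop:Riemann} to $X=L_{m,\mu}$ and
\[
F(p,v)=e^{-\pi u(Q(v,v)+2h(p,v)-2m)}.
\]
The finite set $H$ contributes $O(1/Y)$, so \eqref{eq:G1} gives
\[
\lim_{Y\to\infty}\vartheta(u,z)=k\ell\,(2u)^{-k/2}\sum_{v\in(L_{m,\mu}\cap I^\perp)/I_\Z}e^{-2\pi u\alpha(v)^2}.
\]
In particular $\vartheta(y,z)$ is bounded. By Lemma \ref{lem:coeff}, it only remains to pass to the limit under the integral sign.

Let $u\ge y$. By \eqref{eq:lower}, the terms of $\vartheta(u,z)$ with $Nv\ne0$ contribute at most $e^{-2\pi c(u-y)}\vartheta(y,z)$. The remaining vectors are non-zero and lie in finitely many cosets of $I_\Z$. The number of them with $|v|\le R$ is therefore $O(R^k)$, uniformly for all $R>0$. By \eqref{eq:lower} and partial summation they contribute
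\[
O\bigl(Y^{-1}(u\eps^2)^{-k/2}\bigr)=O(u^{-k/2}).
\]
Thus $\vartheta(u,z)=O(u^{-k/2})$ uniformly in $z$, and dominated convergence applies.
\end{proof}

\subsection{An example}\label{ss:example}
We show that the terms of \eqref{eq:NL} at the cusps can be non-zero. This is not used in the proofs above.

Let $E_\lambda$ be the Legendre family of elliptic curves. On $S=\mathbb P^1\setminus\{0,\pm1,\infty\}$ take $\VV=H^1(E_\lambda)\otimes H^1(E_{-\lambda})$. We identify $L$ with $\mathrm{Hom}(H_1(E_\lambda),H_1(E_{-\lambda}))$, with $Q(v,v)=2\det v$. This lattice is even and unimodular. The monodromy is unipotent, of type II at $\pm1$ and of type III at $0$ and $\infty$. The Zariski closure of the monodromy group surjects onto each factor of $\mathrm{SL}_2\times\mathrm{SL}_2$ and contains a non-trivial unipotent element of each factor. It is therefore the whole group, and Hypothesis \ref{hyp} holds.

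The formula $j(\lambda)=256(1-\lambda+\lambda^2)^3/(\lambda^2(1-\lambda)^2)$ shows that near $\lambda=0$ the periods $\tau_\pm$ of $E_{\pm\lambda}$ satisfy
\[
e^{2\pi i\tau_\pm}=\frac{\lambda^2}{256}\bigl(1\pm\lambda+O(\lambda^2)\bigr).
\]
For suitable branches, $\tau_+-\tau_-=\lambda/(\pi i)+O(\lambda^2)$. Let $v$ be the map that sends the basis $(1,\tau_+)$ to $(1,\tau_-)$. It is invariant under the local monodromy and has $Q(v,v)=2$, and $s_v$ is a unit times $\tau_+-\tau_-$. So $\ord_0(s_{\pm v})=1$. The same holds at $\infty$, and the cusps contribute $4$ to $\deg\NL_\VV(1)_0$. Inside $S$, the equation $j(\lambda)=j(-\lambda)$ reduces to $(\lambda^2+1)(\lambda^4-3\lambda^2+1)=0$. Each of its six simple roots carries two isomorphisms, so $S$ contributes $12$.

The total can be checked independently. We have $\ell=2$ at $\pm1$ and $\ell=2\sqrt2$ at $0$ and $\infty$. There is no non-zero holomorphic modular form of weight $2$ for $\mathrm{SL}_2(\Z)$, so at most one power series in $q$ is completed to a modular form by $\sum_PZ^-_{\VV,P}$. Comparing with the Eisenstein series of weight $2$ and with Zagier's series of weight $3/2$ \cite{Zagier}, one finds that this power series is
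\[
8\Bigl(-\frac1{24}+\sum_{m\geq1}\sigma_1(m)q^m\Bigr)+8\sum_{m\ge0}\sum_{s\in\Z}\mathsf H(4m-s^2)\,q^m=-1+16q+\cdots,
\]
where $\mathsf H$ is the Hurwitz class number. The coefficient of $q$ is $12+4$, as Theorem \ref{thm:2} requires.

\end{document}
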